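\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathcal Z}
\newcommand{\R}{\mathcal R}
\newcommand{\G}{\mathcal G}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}

\title{Nuclear dimension and strict comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sato, White and Winter that a simple, separable, unital, nuclear and $\Z$-stable $\Cs$-algebra with one trace has nuclear dimension at most three. The proof gives the optimal bound one, and uses $\Z$-stability only through strict comparison. An explicit unitary takes the place of the classification theorems used in earlier proofs.
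\end{abstract}

\maketitle

\noindent
Toms and Winter conjectured that finite nuclear dimension, tensorial absorption of the Jiang-Su algebra $\Z$, and strict comparison are equivalent for simple, separable, nuclear and non-elementary $\Cs$-algebras. Proofs of the last open implication, from strict comparison to $\Z$-stability, have recently been announced \cite{EHSSTW,Thiel,OAI1}. This paper concerns the passage from $\Z$-stability to finite nuclear dimension, where one has to produce finite dimensional approximations in norm from abstract hypotheses. Matui and Sato did this for quasidiagonal algebras with one trace \cite{MS14}, and Sato, White and Winter then removed the quasidiagonality assumption.

\begin{introtheorem}[{\cite[Theorem B]{SWW}}]\label{ThmA}
If a simple, separable, unital and nuclear $\Cs$-algebra $A$ is $\Z$-stable and has exactly one tracial state, then $\dimnuc(A)\leq 3$.
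\end{introtheorem}

The bound was lowered to one in \cite{BBSTWW}, where the traces may form any Bauer simplex. The restriction on traces was removed in \cite{CETWW}, and the preprint \cite{OAI2} also dispenses with simplicity. All of these proofs develop a comparison theory inside a relative commutant in an ultrapower. In \cite{SWW} this yields a $2$-coloured approximately inner flip, which is combined with the Cuntz semigroup classification of positive elements in algebras of stable rank one. The later papers classify positive elements in the relative commutant itself.

We show that none of this is needed for Theorem \ref{ThmA}. By R{\o}rdam's theorem that $\Z$-stability implies strict comparison, it is enough to prove the following.

\begin{introtheorem}\label{ThmB}
Let $A$ be a simple, separable, unital, nuclear and infinite dimensional $\Cs$-algebra which has exactly one tracial state and has strict comparison. Then $\dimnuc(A)\leq 1$.
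\end{introtheorem}

This statement is known, by combining \cite{MS12} with \cite{BBSTWW}; our contribution is the proof. Its one deep ingredient, shared with the earlier proofs, is Connes' theorem on injective factors. Otherwise it uses only standard general facts: quasicentral approximate units, excision of pure states, and the basic theory of order zero maps. It requires no structure theory of relative commutants, no classification of positive elements, no stable rank computation and no $KK$-theory.

\bigskip

Let us describe the argument and its sources. Write $J$ for the ideal of tracially null sequences in the ultrapower $A_\omega$. As in \cite{BBSTWW}, following \cite[Lemma 6.2]{SWW}, we split the inclusion $A\subset A_\omega$ as
\[
a=ha+(1-h)a,
\]
where $h$ is a positive contraction which commutes with $A$ and has spectrum $[0,1]$ modulo $J$. Each summand will account for one colour. By hyperfiniteness, the map $\sigma_0(a)=ha$ agrees modulo $J$ with an order zero map $\sigma_1$ which factors through matrix algebras in the required way. The problem is to conjugate $\sigma_0$ close to $\sigma_1$, and we do so in two steps.

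First we allow extra room. Let $\Gamma$ be the diagonal sum of alternating copies of $\sigma_1$ and $\sigma_0$, with scalar weights decreasing slowly from $1$ to $0$. Two rounds of swapping neighbouring entries carry $\sigma_0\oplus\Gamma$ almost to $\sigma_1\oplus\Gamma$. Since the two maps differ only on a tracially small piece, the swaps can be made by rotations which are trivial away from such a piece. Their product is a unitary matrix $W$ such that $W-1$ has entries in $J$.

Then we remove the extra room. Only a tracially small part of $\Gamma$ is moved by $W$, and strict comparison lets us find a copy of that part inside $\sigma_0$, in a place where $\sigma_0$ and $\sigma_1$ agree. If $S$ is the row matrix implementing this copy, then
\[
u=1+S(W-1)S^*
\]
is the unitary we want.

The plan of comparing two lifts along $A_\omega\to A_\omega/J$ by stable uniqueness followed by absorption is due to Schafhauser \cite{Sch20}, who carries it out in $KK$-theory using the stable uniqueness theorem of Dadarlat and Eilers \cite{DE}. The results closest to our uniqueness statement, Theorem \ref{Unique}, are \cite[Theorem 5.5]{BBSTWW} and a recent theorem of Evington, Faurot and Schafhauser \cite[Theorem D]{EFS}. The latter gives uniqueness of order zero lifts along a different extension, is also applied to nuclear dimension, and rests on Szab\'o's $KK$-uniqueness theorem \cite{Sz}. Our first step is an elementary substitute for these $KK$-theoretic results in the case of cones. It is an Eilenberg swindle along a discretised homotopy, in the tradition of \cite{V,D}; unitaries made from quasicentral approximate units are used for a related purpose in \cite{GS}. Our second step adapts the dilation argument behind Matui and Sato's property (SI) \cite[Sections 2 and 3]{MS12}, which goes back to Kirchberg and was extended to non-simple domains in \cite[Section 4]{BBSTWW}. We prove the version we need in full. Choosing the pieces of the dilation one after another avoids the central divisibility used in those papers.

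Sections \ref{SecPrelim} and \ref{SecJ} collect preliminaries, and Section \ref{SecModel} constructs $h$ and $\sigma_1$. The two steps above occupy Sections \ref{SecRot} and \ref{SecAbs}. They are combined in Section \ref{SecMain}, where Theorems \ref{ThmA} and \ref{ThmB} are proved.

\section{Order zero maps and strict comparison}\label{SecPrelim}

\noindent
We begin with the definitions and with three results quoted from the literature.

A completely positive (c.p.) map $\sigma:A\to B$ has \emph{order zero} if $\sigma(a)\sigma(b)=0$ for all $a,b\in A_+$ with $ab=0$. A composition of order zero maps has order zero. We abbreviate completely positive and contractive to c.p.c. For unital $A$, let
\begin{equation}
C_A=\{c\in C([0,1],A):c(0)\in\mathbb C1_A\}
\end{equation}
be the unitisation of the cone over $A$. It is separable and nuclear when $A$ is. It is generated by $1$ and the elements $\iota\otimes a$, where $\iota(t)=t$. By \cite[Corollary 4.1]{WZ09}, a c.p.c.\ order zero map $\sigma$ from $A$ into a unital $\Cs$-algebra $B$ determines a unital $^*$-homomorphism
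\begin{equation}
\pi_\sigma:C_A\to B,\qquad \pi_\sigma(\iota\otimes a)=\sigma(a).
\end{equation}
In particular,
\begin{equation}\label{OZ}
\sigma(a)\sigma(b)=\sigma(1)\sigma(ab),\quad a,b\in A.
\end{equation}
Projectivity of cones over matrix algebras takes the following form.

\begin{proposition}[{\cite{L}; see \cite[Proposition 1.2.4]{W09}}]\label{Proj}
A c.p.c.\ order zero map from $M_k$ into a quotient $B/I$ lifts to a c.p.c.\ order zero map $M_k\to B$.
\end{proposition}

\begin{definition}[{\cite[Definition 2.1]{WZ10}}]
One writes $\dimnuc(A)\leq m$ if, for each finite set $\G\subset A$ and $\eps>0$, there are finite dimensional $\Cs$-algebras $F^{(0)},\dots,F^{(m)}$, c.p.c.\ maps $\psi^{(i)}:A\to F^{(i)}$ and c.p.c.\ order zero maps $\phi^{(i)}:F^{(i)}\to A$ such that $\|a-\sum_{i=0}^m\phi^{(i)}(\psi^{(i)}(a))\|<\eps$ for $a\in\G$.
\end{definition}

Suppose that $A$ is simple, unital and nuclear, with a unique tracial state $\tau$. For $a\in A_+$ put $d_\tau(a)=\lim_k\tau(a^{1/k})$. We use \emph{strict comparison} only in the following form: if $a,b\in A_+$ and $d_\tau(a)<d_\tau(b)$, then $a$ is a norm limit of elements $v^*bv$ with $v\in A$.

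\begin{theorem}[{\cite[Corollary 4.6]{R04}}]\label{Rordam}
If such an algebra $A$ is $\Z$-stable, then it has strict comparison.
\end{theorem}

We also need excision of pure states.

\begin{proposition}[{\cite[Proposition 2.2]{AAP}}]\label{Excision}
Let $\lambda$ be a pure state on a unital $\Cs$-algebra $C$, let $\G\subset C$ be finite and let $\delta>0$. Then there is $x\in C_+$ with $\|x\|=1$ and $\|xcx-\lambda(c)x^2\|<\delta$ for $c\in\G$.
\end{proposition}

Here one can also arrange that $xy=y$ for some non-zero $y\in C$. Indeed, for small $\eta>0$, put $y=((1+\eta)x-1)_+$ and replace $x$ by $\min(1,(1+\eta)x)$.

\section{The trace-kernel ideal}\label{SecJ}

\noindent
In this section we prove two standard facts about tracially null sequences.

\begin{notation}
Fix a free ultrafilter $\omega$ on $\mathbb N$. Given unital $\Cs$-algebras $B_n$ with tracial states $\tau_n$, the ultraproduct $B=\prod_\omega B_n$ is the algebra of bounded sequences modulo those whose norms tend to $0$ along $\omega$. It carries the tracial state $\tau_\omega((b_n)_n)=\lim_{n\to\omega}\tau_n(b_n)$, and its \emph{trace-kernel ideal} is
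\begin{equation}
J_B=\{b\in B:\tau_\omega(b^*b)=0\}.
\end{equation}
A positive element lies in $J_B$ exactly when its trace is zero. Positive contractions and unitaries in $B$ have representing sequences of the same kind.
\end{notation}

We use the usual diagonal argument in the form of Kirchberg's \emph{$\eps$-test} \cite[Lemma A.1]{K06}. Let $X_n$ be non-empty sets and let $f^{(k)}_n:X_n\to[0,\infty)$ be functions, for $k,n\in\mathbb N$. Suppose that for all $m$ and $\eps>0$, some $(x_n)_n\in\prod_nX_n$ satisfies $\lim_{n\to\omega}f^{(k)}_n(x_n)<\eps$ for $k\leq m$. Then some $(x_n)_n$ makes these limits zero for all $k$.

\begin{lemma}[{cf.\ \cite[Proposition 4.6]{KR14}}]\label{Unit}
Let $X\subset B$ and $Y\subset J_B$ be separable subsets. Then there is a positive contraction $e\in J_B$ which commutes with $X$ and satisfies $ey=ye=y$ for $y\in Y$.
\end{lemma}

\begin{proof}
The ideal $J_B$ has an approximate unit of positive contractions which is quasicentral in $B$ \cite{Arv}. Its elements have trace zero, and satisfy any finitely many of the required relations as accurately as we wish. Apply the $\eps$-test, with $X_n$ the set of positive contractions in $B_n$, to the condition $\tau_\omega(e)=0$ and to the relations for countable dense subsets of $X$ and $Y$.
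\end{proof}

\begin{notation}
From now on $A$ is as in Theorem \ref{ThmB} and $\tau$ is its tracial state. We regard $A$ as the constant sequences in $A_\omega=\prod_\omega A$, and write $J$ for the trace-kernel ideal of $A_\omega$ and $C$ for $C_A$.
\end{notation}

The next lemma is our only use of strict comparison; compare \cite[Lemma 2.5]{MS12}.

\begin{lemma}\label{Compare}
Let $w\in A_\omega\setminus J$ and $g\in J_+$. Then there is $r\in wA_\omega$ with $r^*r=g$.
\end{lemma}

\begin{proof}
Represent $w^*w$ and $g$ by bounded sequences $(y_n)_n$ and $(g_n)_n$ in $A_+$. As $w^*w\notin J$, there is $\delta>0$ with $\tau_\omega((w^*w-\delta)_+)>0$. Hence $\lim_{n\to\omega}d_\tau((y_n-\delta)_+)>0$. The numbers $\eps_n=\tau(g_n)^{1/2}+1/n$ tend to $0$ along $\omega$, and
\begin{equation}
d_\tau((g_n-\eps_n)_+)\leq\tau(g_n)/\eps_n\leq\eps_n.
\end{equation}
So, for all $n$ in some set belonging to $\omega$, strict comparison gives $v_n\in A$ with
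\begin{equation}
\|v_n^*(y_n-\delta)_+v_n-(g_n-\eps_n)_+\|<1/n.
\end{equation}
Put $v_n=0$ for the remaining $n$. Let $p(t)=((t-\delta)_+/t)^{1/2}$, with $p(0)=0$, and put $z_n=p(y_n)v_n$. Since $\delta p(t)^2\leq(t-\delta)_+=tp(t)^2$, we have
\begin{equation}
\delta z_n^*z_n\leq v_n^*(y_n-\delta)_+v_n=z_n^*y_nz_n.
\end{equation}
Thus $(z_n)_n$ is bounded and represents $z\in A_\omega$ with $z^*w^*wz=g$. Take $r=wz$.
\end{proof}

\section{Matrix models modulo the trace-kernel ideal}\label{SecModel}

\noindent
We now construct the maps which are to be compared. As $A$ is simple, we may regard it as a subalgebra of its weak closure $\R$ in the GNS representation of $\tau$. By our hypotheses, $\R$ is an injective II$_1$ factor with separable predual. By Connes' theorem \cite{C76}, it contains an increasing sequence of unital matrix subalgebras whose union is dense for the norm $\|x\|_2=\tau(x^*x)^{1/2}$. Let $\R^\omega$ be the tracial ultrapower of $\R$. The natural $^*$-homomorphism
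\begin{equation}
q:A_\omega\to\R^\omega
\end{equation}
has kernel $J$, and is surjective by Kaplansky's density theorem.

Call a c.p.c.\ order zero map $\sigma:A\to A_\omega$ \emph{tracially faithful} if $q\circ\pi_\sigma:C\to\R^\omega$ is injective.

\begin{lemma}\label{Split}
There is a positive contraction $h\in A_\omega$ commuting with $A$ such that the order zero maps $a\mapsto ha$ and $a\mapsto(1-h)a$ are both tracially faithful.
\end{lemma}

\begin{proof}
The commutant in $\R$ of the $n$-th matrix subalgebra is a II$_1$ factor, so it contains a positive contraction $k_n$ whose spectral distribution is Lebesgue measure on $[0,1]$. Then $k=(k_n)_n\in\R^\omega$ commutes with $\R$ and has spectrum $[0,1]$. Lift $k$ to a positive contraction $g\in A_\omega$, so that $[g,a]\in J$ for $a\in A$. Lemma \ref{Unit} gives a positive contraction $e\in J$ which commutes with $g$ and $A$, and satisfies $(1-e)[g,a]=0$ for $a\in A$. Thus $h=(1-e)g$ is a positive contraction commuting with $A$, and $q(h)=k$.

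Consider the $^*$-homomorphism $C[0,1]\otimes A\to\R^\omega$ given by $f\otimes a\mapsto f(k)a$. Since $A$ is simple, its kernel is $C_0(U)\otimes A$ for an open set $U\subset[0,1]$. Since $k$ has spectrum $[0,1]$, the set $U$ is empty. The restriction of this map to $C$ is $q\circ\pi_\sigma$ for $\sigma(a)=ha$, so $\sigma$ is tracially faithful. The same argument applies to $1-h$.
\end{proof}

The next proof combines the lifting of matrix subalgebras used in \cite{HKW} with the cut-down used in \cite[Proposition 3.2]{SWW}.

\begin{proposition}\label{Model}
Let $h\in A_\omega$ be a positive contraction commuting with $A$. Then there are matrix algebras $F_n$, c.p.c.\ maps $\psi_n:A\to F_n$ and c.p.c.\ order zero maps $\phi_n:F_n\to A$ such that the map $\sigma:A\to A_\omega$ induced by $(\phi_n\circ\psi_n)_n$ has order zero and satisfies $\sigma(a)-ha\in J$ for $a\in A$.
\end{proposition}

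\begin{proof}
Represent $h$ by positive contractions $h_n$, and let $(a_j)_j$ be dense in $A$. Choose unital matrix subalgebras $F_n\subset\R$ whose trace preserving conditional expectations $E_n:\R\to F_n$ satisfy
\begin{equation}\label{Model1}
\|E_n(h_n^{1/2}a_jh_n^{1/2})-h_n^{1/2}a_jh_n^{1/2}\|_2<1/n,\quad j\leq n.
\end{equation}
For fixed $n$, Proposition \ref{Proj} lifts the inclusion $F_n\subset\R\subset\R^\omega$ to a c.p.c.\ order zero map $F_n\to\ell^\infty(A)$. As $F_n$ is finite dimensional, a suitable coordinate of this lift is a c.p.c.\ order zero map $\phi_n:F_n\to A$ with
\begin{equation}\label{Model2}
\|\phi_n(x)-x\|_2\leq\|x\|/n,\quad x\in F_n.
\end{equation}

Let $F=\prod_\omega F_n$. The $\phi_n$ induce a c.p.c.\ map $\Phi:F\to A_\omega$, which has order zero by \eqref{OZ}. By \eqref{Model2}, $q\circ\Phi$ is the natural $^*$-homomorphism $F\to\R^\omega$, whose kernel is $J_F$. The c.p.c.\ maps $\theta_n(a)=E_n(h_n^{1/2}ah_n^{1/2})$ induce $\theta:A\to F$, and \eqref{Model1} gives
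\begin{equation}\label{Model3}
q(\Phi(\theta(a)))=q(ha),\quad a\in A.
\end{equation}
It follows that $\theta(a)\theta(b)\in J_F$ whenever $ab=0$.

By Lemma \ref{Unit}, there is a positive contraction $e\in J_F$ which commutes with $\theta(A)$ and acts as a unit on $\Cs(\theta(A))\cap J_F$. The c.p.c.\ map $\psi=(1-e)\theta$ has order zero, because $\psi(a)\psi(b)=(1-e)^2\theta(a)\theta(b)=0$ when $ab=0$. It is induced by the c.p.c.\ maps $\psi_n=(1-e_n)^{1/2}\theta_n(\cdot)(1-e_n)^{1/2}$, where the $e_n$ are positive contractions representing $e$. So $\sigma=\Phi\circ\psi$ has order zero. Finally $\psi(a)-\theta(a)\in J_F$, so \eqref{Model3} gives $q(\sigma(a))=q(ha)$.
\end{proof}

\section{Rotations along the cone}\label{SecRot}

\noindent
The first step towards uniqueness is a matrix computation. We write $\oplus$ for diagonal sums, and $\Cs(e)$ for the closed linear span of $e,e^2,e^3,\dots$.

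\begin{lemma}\label{Rotate}
Let $\sigma_0,\sigma_1:A\to A_\omega$ be linear contractions. Let $e\in A_\omega$ be a positive contraction which commutes with their ranges and acts as a unit on the range of $\sigma_0-\sigma_1$. Given $n\geq1$, put $t_j=1-j/n$ and
\begin{equation}\label{Gamma}
\Gamma=\bigoplus_{j=0}^{n-1}(t_j\sigma_1\oplus t_{j+1}\sigma_0):A\to M_{2n}(A_\omega).
\end{equation}
Then there is a unitary $W\in 1+M_{2n+1}(\Cs(e))$ such that
\begin{equation}
\|W(\sigma_0\oplus\Gamma)(a)W^*-(\sigma_1\oplus\Gamma)(a)\|\leq 2\|a\|/n,\quad a\in A.
\end{equation}
\end{lemma}

\begin{proof}
Consider the unitary
\begin{equation}
V=\begin{bmatrix}\cos(\pi e/2)&-\sin(\pi e/2)\\ \sin(\pi e/2)&\cos(\pi e/2)\end{bmatrix}\in 1+M_2(\Cs(e)).
\end{equation}
Put $D=\sigma_0-\sigma_1$. On the range of $D$, the element $\cos(\pi e/2)$ acts as $0$ and $\sin(\pi e/2)$ acts as $1$. So $V(D\oplus0)V^*=0\oplus D$. Since $V$ commutes with the range of $\sigma_1\oplus\sigma_1$, adding this map to both sides gives
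\begin{equation}\label{Swap}
V(\sigma_0\oplus\sigma_1)V^*=\sigma_1\oplus\sigma_0.
\end{equation}

Let $W_1=V^{\oplus n}\oplus1$ and $W_2=1\oplus V^{\oplus n}$. As $t_0=1$ and $t_n=0$, we can regroup the diagonal entries, without reordering them, as
\begin{equation}
\sigma_0\oplus\Gamma=\Big(\bigoplus_{j=0}^{n-1}t_j(\sigma_0\oplus\sigma_1)\Big)\oplus0.
\end{equation}
By \eqref{Swap}, conjugation by $W_1$ turns this into
\begin{equation}
\Big(\bigoplus_{j=0}^{n-1}t_j(\sigma_1\oplus\sigma_0)\Big)\oplus0=\sigma_1\oplus\bigoplus_{j=0}^{n-1}(t_j\sigma_0\oplus t_{j+1}\sigma_1).
\end{equation}
This map is within $1/n$ in norm of $\sigma_1\oplus\bigoplus_jt_j(\sigma_0\oplus\sigma_1)$. Conjugation by $W_2$ turns the latter into $\sigma_1\oplus\bigoplus_jt_j(\sigma_1\oplus\sigma_0)$, which is within $1/n$ of $\sigma_1\oplus\Gamma$. So we may take $W=W_2W_1$.
\end{proof}

\section{Absorbing tracially small maps}\label{SecAbs}

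\noindent
The second step is to show that a tracially faithful order zero map contains a copy of any tracially small piece of another order zero map. Moreover, the copy can be kept away from any given separable subset of $J$. We deduce this from a dilation result, in which the treatment of a single pure state follows \cite[Proposition 2.2]{MS12}.

\begin{proposition}\label{Dilate}
Let $\pi:C\to A_\omega$ be a unital $^*$-homomorphism such that $q\circ\pi$ is injective. Let $\theta:C\to J$ be a c.p.\ map and let $X\subset J$ be a separable subset. Then there is $s\in J$ such that $Xs=\{0\}$ and
\begin{equation}
s^*\pi(c)s=\theta(c),\quad c\in C.
\end{equation}
\end{proposition}

\begin{proof}
Call a c.p.\ map $\theta:C\to J$ \emph{admissible} if, for every separable $X\subset J$, finite $\G\subset C$ and $\eps>0$, there is $s\in J$ with
\begin{equation}\label{Adm}
Xs=\{0\}\quad\text{and}\quad\|s^*\pi(c)s-\theta(c)\|<\eps,\quad c\in\G.
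\end{equation}
It suffices to show that every $\theta$ is admissible. Indeed, when $1\in\G$ and $\eps\leq1$, condition \eqref{Adm} gives the bound $\|s\|^2\leq\|\theta(1)\|+1$. So the $\eps$-test provides an exact solution $s\in A_\omega$, and $s\in J$ because $s^*s=\theta(1)\in J$.

Point-norm limits of admissible maps are clearly admissible. So is the sum of two admissible maps $\theta_1$ and $\theta_2$. To see this, first choose $s_1$ for $\theta_1$, $X$, $\G$ and $\eps/2$. Then choose $s_2$ for $\theta_2$, the separable set $X\cup s_1^*\pi(C)\subset J$, $\G$ and $\eps/2$. Both $s_1^*\pi(C)s_2$ and its adjoint vanish, so $s_1+s_2$ satisfies \eqref{Adm} for $\theta_1+\theta_2$.

Next we show that every map of the form
\begin{equation}\label{Elem}
\theta(c)=\sum_{i,j=1}^k\lambda(d_i^*cd_j)\,b_i^*b_j
\end{equation}
is admissible, where $\lambda$ is a pure state on $C$, $d_i\in C$ and $b_i\in J$. Fix $X$, $\G$ and $\delta>0$. By Proposition \ref{Excision} and the remark after it, there are a positive contraction $x\in C$ and a non-zero $y\in C$ such that $xy=y$ and
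\begin{equation}\label{Exc}
\|xd_i^*cd_jx-\lambda(d_i^*cd_j)x^2\|<\delta,\quad c\in\G,\ 1\leq i,j\leq k.
\end{equation}
By Lemma \ref{Unit}, there is a positive contraction $e\in J$ which acts as a unit on each $b_i$ and on each of the sets $X\pi(d_iy)$. The element $w=\pi(y)(1-e)$ does not lie in $J$, since $q(w)=q(\pi(y))\neq0$. So Lemma \ref{Compare} gives $r\in wA_\omega$ with $r^*r=e$. The relations
\begin{equation}\label{Rel}
\pi(x)r=r,\qquad X\pi(d_i)r=\{0\},\quad 1\leq i\leq k,
\end{equation}
hold because they hold with $w$ in place of $r$. Put
\begin{equation}
s=\sum_{j=1}^k\pi(d_j)rb_j\in J.
\end{equation}
Then $Xs=\{0\}$. Also $b_i^*r^*\pi(x^2)rb_j=b_i^*eb_j=b_i^*b_j$, so \eqref{Rel} gives
\begin{equation}
s^*\pi(c)s-\theta(c)=\sum_{i,j=1}^kb_i^*r^*\pi\big(xd_i^*cd_jx-\lambda(d_i^*cd_j)x^2\big)rb_j.
\end{equation}
For $c\in\G$ this has norm at most $\delta(\sum_i\|b_i\|)^2$, by \eqref{Exc}. As $\delta$ was arbitrary, the map \eqref{Elem} is admissible.

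It remains to approximate an arbitrary c.p.\ map $\theta:C\to J$ by finite sums of maps of the form \eqref{Elem}. Since $C$ is nuclear, we may assume that $\theta=\eta\circ\rho$ for c.p.\ maps $\rho:C\to M_k$ and $\eta:M_k\to J$. Let $e_{ij}$ be the matrix units of $M_k$. The matrix $[\eta(e_{ij})]\in M_k(J)$ is positive, so it equals $b^*b$ for some $b=[b_{li}]\in M_k(J)$. Hence
\begin{equation}\label{Choi}
\theta(c)=\sum_{l=1}^k\sum_{i,j=1}^k\rho(c)_{ij}\,b_{li}^*b_{lj}.
\end{equation}
The functional $[c_{ij}]\mapsto\sum_{i,j}\rho(c_{ij})_{ij}$ on $M_k(C)$ is positive, so it is a weak$^*$ limit of positive linear combinations of pure states. Every irreducible representation of $M_k(C)$ is an amplification of the GNS representation of a pure state $\lambda$ on $C$. By Kadison's transitivity theorem, every positive multiple of a pure state on $M_k(C)$ therefore has the form $[c_{ij}]\mapsto\sum_{i,j}\lambda(d_i^*c_{ij}d_j)$ with $d_i\in C$. Evaluating at $c\otimes e_{ij}$, we see that $\rho$ is a point-norm limit of finite sums of maps $c\mapsto[\lambda(d_i^*cd_j)]_{i,j}$. Substituting these sums into \eqref{Choi} gives the required approximation.
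\end{proof}

\begin{corollary}\label{Intertwine}
Let $\sigma,\gamma:A\to A_\omega$ be c.p.c.\ order zero maps, with $\sigma$ tracially faithful. Let $f\in J_+$ commute with $\gamma(A)$, and let $X\subset J$ be separable. Then there is $s\in J$ such that
\begin{equation}
s^*s=f,\qquad Xs=\{0\},\qquad\sigma(a)s=s\gamma(a),\quad a\in A.
\end{equation}
\end{corollary}

\begin{proof}
As $f$ commutes with $\pi_\gamma(C)$, the map $c\mapsto f\pi_\gamma(c)$ is c.p., and it takes values in $J$. Proposition \ref{Dilate} gives $s\in J$ with $Xs=\{0\}$ and $s^*\pi_\sigma(c)s=f\pi_\gamma(c)$ for $c\in C$. In particular $s^*s=f$. For $z=\pi_\sigma(c)s-s\pi_\gamma(c)$ we have
\begin{equation}
z^*z=f\pi_\gamma(c^*c)-f\pi_\gamma(c^*)\pi_\gamma(c)-\pi_\gamma(c^*)f\pi_\gamma(c)+\pi_\gamma(c^*)f\pi_\gamma(c)=0.
\end{equation}
Now take $c=\iota\otimes a$.
\end{proof}

\section{Uniqueness and nuclear dimension}\label{SecMain}

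\noindent
We now use Corollary \ref{Intertwine} to move the unitary of Lemma \ref{Rotate} into $A_\omega$. The dimension estimate follows at once.

\begin{theorem}\label{Unique}
Let $\sigma_0,\sigma_1:A\to A_\omega$ be c.p.c.\ order zero maps such that $\sigma_0$ is tracially faithful and $\sigma_0(a)-\sigma_1(a)\in J$ for $a\in A$. Then for every $n\geq1$ there is a unitary $u\in A_\omega$ with
\begin{equation}
\|\sigma_0(a)-u^*\sigma_1(a)u\|\leq2\|a\|/n,\quad a\in A.
\end{equation}
\end{theorem}

\begin{proof}
Put $D=\sigma_0-\sigma_1$. Two applications of Lemma \ref{Unit} give positive contractions $e,f\in J$, both commuting with $\sigma_0(A)$ and $\sigma_1(A)$, such that $e$ acts as a unit on $D(A)$ and $f$ acts as a unit on $e$. Then $f$ acts as a unit on $\Cs(e)$ and on $D(A)$. Take $\Gamma$ and $W$ from Lemma \ref{Rotate}, and write $\Delta_i=\sigma_i\oplus\Gamma$ for $i=0,1$. By \eqref{Gamma}, $\Gamma=\gamma_1\oplus\dots\oplus\gamma_{2n}$, where each $\gamma_j:A\to A_\omega$ is a c.p.c.\ order zero map whose range commutes with $f$.

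Put $s_0=f^{1/2}$. For $j=1,\dots,2n$ in turn, apply Corollary \ref{Intertwine} with $X=\{s_0^*,\dots,s_{j-1}^*\}$ to obtain $s_j\in J$ with
\begin{equation}
s_j^*s_j=f,\qquad s_l^*s_j=0\ \ (l<j),\qquad\sigma_0(a)s_j=s_j\gamma_j(a)\ \ (a\in A).
\end{equation}
For $j\geq1$ we have $fs_j=s_0s_0^*s_j=0$. Hence $D(a)s_j=D(a)fs_j=0$, and so $\sigma_1(a)s_j=s_j\gamma_j(a)$ as well. Since $s_0$ commutes with the ranges of $\sigma_0$ and $\sigma_1$, the row $S=[s_0\ s_1\ \cdots\ s_{2n}]$ satisfies
\begin{equation}\label{Row1}
S^*S=f^{\oplus(2n+1)},\qquad\sigma_i(a)S=S\Delta_i(a),\qquad S^*\sigma_i(a)=\Delta_i(a)S^*
\end{equation}
for $i=0,1$ and $a\in A$; the last relation comes from the second by taking adjoints. In addition,
\begin{equation}\label{Row2}
S(\Delta_0(a)-\Delta_1(a))S^*=f^{1/2}D(a)f^{1/2}=D(a).
\end{equation}

Since $S^*S$ acts as a unit on $M_{2n+1}(\Cs(e))$, the map $x\mapsto SxS^*$ is a $^*$-homomorphism on this algebra, which contains $W-1$. Therefore
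\begin{equation}
u=1+S(W-1)S^*
\end{equation}
is a unitary in $A_\omega$. By \eqref{Row1} and \eqref{Row2},
\begin{align}
u\sigma_0(a)-\sigma_1(a)u&=D(a)+S\big((W-1)\Delta_0(a)-\Delta_1(a)(W-1)\big)S^*\nonumber\\
&=S\big(W\Delta_0(a)-\Delta_1(a)W\big)S^*.
\end{align}
As $\|S\|\leq1$, Lemma \ref{Rotate} bounds the norm of this element by $2\|a\|/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Fix a finite set $\G\subset A$ and $\eps>0$. Take $h$ from Lemma \ref{Split}, and put $h^{(0)}=h$ and $h^{(1)}=1-h$. For $i=0,1$, apply Proposition \ref{Model} to $h^{(i)}$. This gives matrix algebras $F^{(i)}_n$, c.p.c.\ maps $\psi^{(i)}_n:A\to F_n^{(i)}$ and c.p.c.\ order zero maps $\phi^{(i)}_n:F^{(i)}_n\to A$. Their compositions induce a c.p.c.\ order zero map $\sigma^{(i)}:A\to A_\omega$ which agrees modulo $J$ with the tracially faithful map $a\mapsto h^{(i)}a$. By Theorem \ref{Unique}, there are unitaries $u^{(i)}\in A_\omega$ with
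\begin{equation}
\|h^{(i)}a-u^{(i)*}\sigma^{(i)}(a)u^{(i)}\|<\eps/2,\quad a\in\G.
\end{equation}
Represent $u^{(i)}$ by unitaries $u^{(i)}_n\in A$. Since $h^{(0)}+h^{(1)}=1$, there is an $n$ for which
\begin{equation}
\Big\|a-\sum_{i=0}^1u_n^{(i)*}\phi_n^{(i)}\big(\psi_n^{(i)}(a)\big)u_n^{(i)}\Big\|<\eps,\quad a\in\G.
\end{equation}
The two maps $u_n^{(i)*}\phi_n^{(i)}(\cdot)u_n^{(i)}:F_n^{(i)}\to A$ are c.p.c.\ and have order zero. Thus $\dimnuc(A)\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
An algebra as in Theorem \ref{ThmA} is infinite dimensional, since it contains a copy of $\Z$, and has strict comparison by Theorem \ref{Rordam}. By Theorem \ref{ThmB} its nuclear dimension is at most one, and in particular at most three.
\end{proof}

\end{document}
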